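\documentclass[a4paper,reqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathfrak F}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\tg}{\tilde{\mathsf g}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\title{A Covariant BV Pushforward of Palatini--Cartan Gravity\\ on Manifolds with Boundary}
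\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Palatini--Cartan gravity has a BV pushforward with a BV-BFV structure on every compact oriented manifold with non-null boundary. No foliation and no boundary conditions are needed, and the induced boundary theory is the known BFV theory of coframe gravity. We also show that, for vanishing cosmological constant, no local reformulation extends this structure to null boundaries or to corners.
\end{abstract}

\tableofcontents

\section{Introduction}

The fields of Palatini--Cartan (PC) gravity, a coframe and an orthogonal connection, can both be pulled back to a hypersurface. One would therefore expect its BV theory to induce a BFV theory on the boundary, in the sense of \cite{CMR14}. Cattaneo and Schiavina \cite{CS19} found that in four dimensions this fails, because the induced two-form has a singular kernel. They left open whether a local change of BV variables, or a boundary correction of the BV form, could remove the singularity.

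A BFV theory for the boundary was later constructed directly in \cite{CCS21a}, and the AKSZ construction turned it into a bulk theory on cylinders \cite{CCS21b}. Canepa and Cattaneo \cite{CC25} proved that this bulk theory is a BV pushforward of the standard one, so that PC gravity is equivalent to a BV-BFV theory. Their result needs three things. The space--time must be a product $\Sigma\times I$. The coframe must induce a nondegenerate metric on \emph{every} slice and be transversal there to a fixed internal vector. Finally, the field that is integrated out must vanish to infinite order at the boundary. In particular, cobordisms that change the topology are excluded. To our knowledge this is still the strongest result of its kind; see the account in \cite{CFT26}.

In this paper we remove all three requirements. Let $M$ be a compact oriented manifold of dimension $N\ge4$, and let $\V\cong TM$ be an oriented vector bundle with a Lorentzian or Euclidean metric $\eta$. The action is
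\begin{equation}\label{e:PC}
\int_M\frac1{(N-2)!}e^{N-2}F_\omega-\frac{\Lambda}{N!}e^N ,
\end{equation}
with $e\colon TM\to\V$ an orientation-preserving isomorphism. We assume only that $e$ induces a nondegenerate metric on $\Sigma=\partial M$, which is automatic in Euclidean signature. We prove the following.
\begin{enumerate}
\item An explicit local change of variables identifies the standard BV theory $\FF_s$, up to boundary terms, with a product $\FF_\cov\times\mathfrak A$. The factor $\mathfrak A$ is a Gaussian theory with no derivatives and no coupling to the other fields. Hence $\FF_\cov$ is a BV pushforward of $\FF_s$ (Theorem~\ref{t:product} and Corollary~\ref{c:push}).
\item $\FF_\cov$ is a BV-BFV theory, with no boundary conditions (Theorem~\ref{t:BVBFV}). Its boundary theory $\FF^\partial$ is isomorphic to that of \cite{CCS21a} wherever the latter is defined (Theorem~\ref{t:CCS}).
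\item $\FF_s$ itself becomes a BV-BFV theory once boundary terms are added to its action and its BV form (Corollary~\ref{c:standard}). This answers the question of \cite{CS19} for the action \eqref{e:PC}.
\item In Lorentzian signature with $\Lambda=0$, the hypothesis on the boundary metric cannot be dropped, and the structure cannot be extended to corners (Theorems~\ref{t:null} and~\ref{t:corner}). This holds for every local model of the theory in the sense of Definition~\ref{d:model}.
\end{enumerate}
The results fit in the following diagram.
\begin{center}
\begin{tikzcd}[row sep=3.5em,column sep=7em]
\FF_s \arrow[r,leftrightarrow,"\text{local equivalence}","\text{Theorem \ref{t:product}}"']
& \FF_\cov\times\mathfrak A \arrow[r,"\text{BV pushforward}","\text{Corollary \ref{c:push}}"']
& \FF_\cov \arrow[d,"\text{BV-BFV}"',"\text{Theorem \ref{t:BVBFV}}"]\\
& \text{BFV theory of \cite{CCS21a}} \arrow[r,leftrightarrow,"\cong","\text{Theorem \ref{t:CCS}}"']
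& \FF^\partial
\end{tikzcd}
\end{center}

The idea is to split the connection into Lorentz-irreducible parts rather than along a foliation, and to treat the three parts differently. The trace keeps its usual gauge transformation. The totally antisymmetric part is kept, but its transformation is changed. The remaining part is integrated out.

Several ingredients are classical: the decomposition of the torsion \cite{HMMN95}, half-density variables \cite{Fuj83}, the elimination of auxiliary fields \cite{Hen90,BBH95}, York's conformal variables \cite{Yor72}, and the uniqueness argument for BFV charges \cite{HT92,Hen91}. Eliminating auxiliary fields does not settle our problem, since BV equivalence need not preserve the BV-BFV property \cite{SCS21}. For the same reason it is not settled by the BV-BFV structure of metric gravity \cite{CS16}, which moreover has no Lorentz constraint.

For corners, the two-form induced by the theory of \cite{CCS21a} was known to be singular \cite{CC22}, whereas three-dimensional gravity extends to every codimension \cite{CaS19}. Theorem~\ref{t:corner} shows that the singularity is forced by gravitational waves and does not come from the choice of variables.

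\subsection*{Summary of the paper}
Section~\ref{s:gen} fixes the conventions, and Section~\ref{s:two} defines $\FF_s$ and $\FF_\cov$. Section~\ref{s:product} contains the product decomposition and the pushforward. The boundary structure is computed in Section~\ref{s:boundary}, with one proof completed in Appendix~\ref{a:CCS}. Section~\ref{s:nogo} contains the two obstructions.

\section{Generalities on local BV theories}\label{s:gen}

All fields, in the bulk or on a stratum, are sections of graded bundles of finite rank. A function, map or vector field is \emph{local} if its value at a point depends on the derivatives of the fields at that point up to a fixed finite order. Local functionals and forms are integrals of local expressions. A \emph{boundary term} is such an integral over $\partial M$, with transversal derivatives allowed. We write $\approx$ for equality up to boundary terms.

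We work in components, so parity is given by the ghost number. The variation $\delta\phi$ has the parity of $\phi$, and $L_Q=\iota_Q\delta+\delta\iota_Q$ commutes with $\delta$.

A \emph{relaxed BV theory} $\FF=(\F,S,\varpi,Q)$ consists of a space of fields with a local action $S$, a local symplectic form $\varpi$ of degree $-1$, and a local cohomological vector field $Q$, such that $\iota_Q\varpi\approx\delta S$. It is of \emph{BRST type} if
\begin{equation}\label{e:BRST}
\varpi=-\delta\vartheta,\qquad \vartheta=\int_M\sum_\phi\delta\phi\,\phi^\dag,\qquad
S=\int_M L+\sum_\phi(Q\phi)\,\phi^\dag .
\end{equation}
Here $\phi$ runs over fields and ghosts, $Q\phi$ contains no antifields, and the classical Lagrangian $L$ is $Q$-invariant up to a divergence.

\begin{definition}[\cite{CMR14}]\label{d:BVBFV}
A \emph{BV-BFV structure} on $\FF$ consists of the following local data: a space $\F^\partial$ of fields on $\partial M$; a symplectic form $\varpi^\partial=\delta\alpha^\partial$ of degree $0$; a cohomological vector field $Q^\partial$ with $\iota_{Q^\partial}\varpi^\partial=\delta S^\partial$; and a surjective submersion $\pi\colon\F\to\F^\partial$ that intertwines $Q$ and $Q^\partial$ and satisfies
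\[
\iota_Q\varpi=\delta S+\pi^*\alpha^\partial .
\]
\end{definition}
Applying $\delta$ gives $L_Q\varpi=\pi^*\varpi^\partial$.

\begin{definition}
A \emph{local equivalence} $\psi\colon\FF\to\FF'$ is a local map of degree $0$, with a local inverse, such that $\psi^*\varpi'\approx\varpi$ and $\psi^*S'\approx S$.
\end{definition}

On a closed manifold this is a strong BV equivalence. The change of variables in \cite{CC25} likewise contains derivatives and is computed up to boundary terms. A local equivalence intertwines $Q$ and $Q'$ exactly: it does so in the interior, and hence everywhere by continuity.

The basic example comes from a local change $\phi'=f(\phi)$, with local inverse, of the fields and ghosts in \eqref{e:BRST}. Its \emph{cotangent lift} is defined by $\phi^\dag=(Df)^*\phi'^\dag$, where $(Df)^*$ is the formal adjoint of the linearization. It preserves $\vartheta$ and $\iota_Q\vartheta$ up to boundary terms, so it is a local equivalence onto the theory \eqref{e:BRST} written in the new variables.

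\section{Two BV theories of PC gravity}\label{s:two}

\subsection{\emph{Standard} BV theory}

Greek indices refer to $M$ and capital indices to $\V$. A dot denotes $\eta$ or a natural pairing. We write $|e|=\det e$, and $e^\mu_I$ for the inverse coframe. Fix an orthogonal connection $\nabla$ on $\V$, with curvature $F^\nabla$, and put $\omega=\nabla+A$.

The ghosts are $C=(\xi,c)$, where $\xi$ is a vector field, unrestricted on $\partial M$, and $c$ is a section of $\mathfrak{so}(\V)$. They act on tensor densities with internal indices by
\[
\LL=\LL_C=L^\nabla_\xi-c ,
\]
where $L_\xi^\nabla$ is the covariant Lie derivative. Set
\begin{align*}
Qe&=\LL e, & QA_\mu&=(\LL A)_\mu+\nabla_\mu c+\xi^\nu F^\nabla_{\nu\mu},\\
Q\xi^\mu&=\xi^\nu\partial_\nu\xi^\mu, & Qc&=\xi^\mu\nabla_\mu c-c^2-\tfrac12\xi^\mu\xi^\nu F^\nabla_{\mu\nu}.
\end{align*}
The second line says that $\LL_{QC}=\LL^2$. With $E^{\mu\nu}_{IJ}=|e|e^\mu_{[I}e^\nu_{J]}$, we normalize the Lagrangian of \eqref{e:PC} as $L_{PC}=\frac12E^{\mu\nu}_{IJ}(F_\omega)^{IJ}_{\mu\nu}-\Lambda|e|$.

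\begin{definition}
The \emph{standard} theory $\FF_s$ is the theory \eqref{e:BRST} with $\phi=(e,A,\xi,c)$ and $L=L_{PC}$.
\end{definition}

The ghost used in \cite{CS19,CC25} is $c+\iota_\xi A$. This substitution contains no derivatives, so its cotangent lift produces no boundary terms.

\subsection{\emph{Covariant} BV theory}

Using $e$, we regard an $\mathfrak{so}(\V)$-valued one-form $K$ as the section $K_{IJL}=e^\mu_IK_{\mu JL}$ of $\V\otimes\wedge^2\V$. Put
\[
(\tr K)_L=\eta^{IJ}K_{IJL},\qquad K_\ax=K_{[IJL]},\qquad q(K,K)=K_{IJL}K^{JIL}-\tr K\cdot\tr K .
\]
We have
\begin{equation}\label{e:split}
\V\otimes\wedge^2\V=\V\oplus\wedge^3\V\oplus\mathcal H,
\end{equation}
where $k\in\V$ is embedded as $(\eta_{IJ}k_L-\eta_{IL}k_J)/(N-1)$ and $\mathcal H=\{\tr K=0,\ K_\ax=0\}$. For $N=4$ the ranks are $4$, $4$ and $16$.

\begin{lemma}\label{l:q}
The summands in \eqref{e:split} are $q$-orthogonal, and $q$ is nondegenerate on each.
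\end{lemma}
\begin{proof}
The $q$-pairing of $K$ with an element of $\V$ depends only on $\tr K$, and its pairing with an element of $\wedge^3\V$ only on $K_\ax$. This gives orthogonality. On $\V$ one finds $q=-\frac{N-2}{N-1}k\cdot k$, and on $\wedge^3\V$ one finds $q=-K_{IJL}K^{IJL}$. On $\mathcal H$, contracting $K_{IJL}+K_{JLI}+K_{LIJ}=0$ with $K^{IJL}$ gives $q=\frac12K_{IJL}K^{IJL}$.
\end{proof}

Subtracting the divergence $\partial_\mu(E^{\mu\nu}_{IJ}A_\nu^{IJ})$ from $L_{PC}$ gives
\begin{equation}\label{e:Lprime}
L'(e,A)=\tfrac12E^{\mu\nu}_{IJ}(F^\nabla)^{IJ}_{\mu\nu}-(\nabla_\mu E^{\mu\nu}_{IJ})A^{IJ}_\nu+\tfrac12|e|\,q(A,A)-\Lambda|e| .
\end{equation}
This is a quadratic polynomial in $A$. Its critical point is the torsion-free connection $\nabla+A_e$, so
\begin{equation}\label{e:square}
L'(e,A_e+K)=L'(e,A_e)+\tfrac12|e|\,q(K,K).
\end{equation}

Let $a$ be a section of $\V$, and let $W$ be a half-density with values in $\wedge^3\V$. Denote by $A(e,a,W)$ the one-form with trace $a$, totally antisymmetric part $|e|^{-1/2}W$, and the same $\mathcal H$-component as $A_e$. Put $W_e=|e|^{1/2}(A_e)_\ax$ and
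\begin{equation}\label{e:QaW}
Qa_L=(\LL a)_L+e^\mu_J\,(\nabla_\mu c+\xi^\nu F^\nabla_{\nu\mu})^J{}_L,\qquad QW=Q(W_e).
\end{equation}
Thus $a$ transforms like $\tr A$, while $W-W_e$ is invariant.

Near $\Sigma$ we use a collar coordinate $x^n$, increasing outwards, and tangential indices $i,j,l$. Let $u\in\V|_\Sigma$ be a unit vector orthogonal to all the $e_i$, and let $\varepsilon=u\cdot u=\pm1$.

\begin{definition}\label{d:cov}
Let $(\F_\cov,S^0,\varpi_\cov,Q)$ be the theory \eqref{e:BRST} with $\phi=(e,a,W,\xi,c)$ and $L=L'(e,A(e,a,W))$, where $W$ and $W^\dag$ are paired by $q$. The \emph{covariant} theory $\FF_\cov$ is obtained by replacing $S^0$ with
\[
S_\cov=S^0-\int_\Sigma\varepsilon\,\xi^n\,(u\cdot a)(u\cdot a^\dag).
\]
\end{definition}

\begin{remark}
The bulk integrand makes no reference to the boundary, and $\varpi_\cov$ is in Darboux form. Changing $\nabla$ shifts $a$, $W$ and $c$ by expressions without derivatives of the fields, and changes the action by a boundary term.
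\end{remark}

\section{From the standard theory to a BV product}\label{s:product}

\subsection{Decoupling the contorsion}

Let $\mathcal U$ be a sum of summands of \eqref{e:split}. For $\mathcal U$-valued half-densities put $\langle v,w\rangle=\int_Mq(v,w)$. Let $\mathfrak A(\mathcal U)$ be the theory of two such fields $\kappa$ and $\kappa^\dag$, of degrees $0$ and $-1$, with
\[
\vartheta=\langle\delta\kappa,\kappa^\dag\rangle,\qquad S=\tfrac12\langle\kappa,\kappa\rangle,\qquad Q\kappa=0,\qquad Q\kappa^\dag=-\kappa .
\]
It satisfies $\iota_Q\varpi=\delta S$ exactly, even when $M$ has a boundary. We abbreviate $\mathfrak A=\mathfrak A(\mathcal H)$.

\begin{lemma}\label{l:decouple}
Let $\FF_1$ be a theory of BRST type with ghosts $C$ transforming as above. Extend it by $(\kappa,\kappa^\dag)$, with action
\begin{equation}\label{e:coupled}
S_1+\tfrac12\langle\kappa,\kappa\rangle+\langle\LL\kappa,\kappa^\dag\rangle .
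\end{equation}
Define the local function $J$ of $\kappa^\dag$ by $\int_MX\cdot J\approx\frac12\langle\LL_X\kappa^\dag,\kappa^\dag\rangle$ for all gauge parameters $X$. Then
\[
\kappa'=\kappa-\LL\kappa^\dag,\qquad C'^\dag=C^\dag+J,
\]
with all other variables unchanged, is a local equivalence onto $\FF_1\times\mathfrak A(\mathcal U)$.
\end{lemma}
\begin{proof}
The inverse is obtained by reversing the two signs. The form $q$ is Lorentz invariant and $q(v,w)$ is a density. Since $\LL$ is odd, this gives
\[
\langle\LL v,w\rangle\approx-(-1)^{|v|}\langle v,\LL w\rangle .
\]
The shift of $C^\dag$ adds to $S_1$ the term
\[
\int_MQC\cdot J\approx\tfrac12\langle\LL^2\kappa^\dag,\kappa^\dag\rangle\approx-\tfrac12\langle\LL\kappa^\dag,\LL\kappa^\dag\rangle .
\]
On the other hand,
\[
\tfrac12\langle\kappa',\kappa'\rangle\approx\tfrac12\langle\kappa,\kappa\rangle+\langle\LL\kappa,\kappa^\dag\rangle+\tfrac12\langle\LL\kappa^\dag,\LL\kappa^\dag\rangle .
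\]
So the product action pulls back to \eqref{e:coupled}, up to boundary terms.

The one-form $\vartheta$ changes by
\[
\int_M\delta C\cdot J-\langle\delta(\LL\kappa^\dag),\kappa^\dag\rangle
\approx-\tfrac12\langle\LL_{\delta C}\kappa^\dag,\kappa^\dag\rangle-\langle\LL\delta\kappa^\dag,\kappa^\dag\rangle
\approx-\tfrac12\delta\langle\LL\kappa^\dag,\kappa^\dag\rangle ,
\]
where the last step uses $\langle\LL\kappa^\dag,\delta\kappa^\dag\rangle\approx\langle\LL\delta\kappa^\dag,\kappa^\dag\rangle$. Hence $\varpi$ is preserved up to a boundary term.
\end{proof}

\begin{theorem}\label{t:product}
There is a local equivalence $\psi\colon\FF_s\to\FF_\cov\times\mathfrak A$.
\end{theorem}
\begin{proof}
Let $K=A-A_e$ and $\mathcal U=\wedge^3\V\oplus\mathcal H$. Replace $A$ by $a=\tr A$ and by the $\mathcal U$-component $\kappa$ of $|e|^{1/2}K$. This change is local with a local inverse. As $K$ is a difference of connections, $Q\kappa=\LL\kappa$. The variables $(e,a,\xi,c)$ are closed under $Q$, with $Qa$ as in \eqref{e:QaW}.

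By \eqref{e:square} and Lemma~\ref{l:q},
\[
L'=L_1+\tfrac12q(\kappa,\kappa),\qquad L_1=L'(e,A(e,a,W_e)).
\]
Both $L'$ and $q(\kappa,\kappa)$ are invariant up to a divergence, so $L_1$ is too. It therefore defines a theory $\FF_1$ of BRST type in the variables $(e,a,\xi,c)$. The cotangent lift of our change of variables takes $\FF_s$ to the theory \eqref{e:coupled}. By Lemma~\ref{l:decouple}, the latter is locally equivalent to
\[
\FF_1\times\mathfrak A(\wedge^3\V)\times\mathfrak A .
\]

Finally, replace the field $\kappa_\ax$ of the middle factor by $W=\kappa_\ax+W_e$ and take the cotangent lift. Since now $Q\kappa_\ax=0$, we get $QW=Q(W_e)$. By \eqref{e:square} again, $L_1+\frac12q(W-W_e,W-W_e)=L'(e,A(e,a,W))$. The first two factors have thus become $\FF_\cov$.
\end{proof}

\subsection{BV pushforward}

We understand the pushforward formally, as in \cite{CC25}: it is a Gaussian fiber integral with respect to a suitable reference half-density. Here we take $\mu_s^{1/2}$ to be the pullback by $\psi$ of the product of a half-density $\mu_\cov^{1/2}$ and the constant half-density on $\mathfrak A$ that normalizes the Gaussian. We make no claim about the renormalization of the BV Laplacian. Outside part (1) of the next statement, no functional integral is used.

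\begin{corollary}\label{c:push}
Let $\widetilde S_s=\psi^*(S_\cov+\frac12\langle\kappa,\kappa\rangle)$, so that $\widetilde S_s\approx S_s$.
\begin{enumerate}[label=(\arabic*)]
\item The BV pushforward of $\mu_s^{1/2}e^{\frac i\hbar\widetilde S_s}$ along $\{\kappa^\dag=0\}$ is $\mu_\cov^{1/2}e^{\frac i\hbar S_\cov}$.
\item The complex of smooth (or of local) functionals on $\F_s$, with differential $Q$, deformation retracts onto that of $\F_\cov$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), the integrand is a product, and the Gaussian factor contains no field of $\FF_\cov$.

For (2), let $m_t$ rescale $(\kappa,\kappa^\dag)$ by $t$. Let $\Xi$ be the vector field with $\Xi\kappa=-\kappa^\dag$ that annihilates all other variables. Then $m_t^*$ commutes with $Q$, and $[Q,\Xi]$ generates the rescaling. Hence
\[
\mathrm{id}-m_0^*=\Big[Q,\int_0^1m_t^*\,\Xi\,\frac{dt}t\Big].\qedhere
\]
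\end{proof}

In general a pushforward is shown to be a quasi-isomorphism by perturbing around a critical point \cite{CC25,CM26}. The classical retraction in (2) is defined on the whole space of fields.

\section{The boundary structure}\label{s:boundary}

Consider the following fields on $\Sigma$:
\begin{itemize}
\item a one-form $\se$ with values in $\V$, inducing a nondegenerate metric;
\item ghosts $\lambda\in C^\infty[1](\Sigma)$, $\zeta\in\mathfrak X[1](\Sigma)$ and $\gamma\in\Gamma[1](\mathfrak{so}(\V)|_\Sigma)$;
\item conjugate densities $P,\lambda^\dag,\zeta^\dag,\gamma^\dag$, of degrees $0,-1,-1,-1$.
\end{itemize}
Let $\F^\partial$ be the union of those connected components of this space in which some $\se$ is the pullback of a coframe on $M$. Put
\[
\alpha^\partial=-\int_\Sigma\delta\se_i\cdot P^i+\delta\lambda\,\lambda^\dag+\delta\zeta^i\,\zeta_i^\dag+\delta\gamma\cdot\gamma^\dag,\qquad\varpi^\partial=\delta\alpha^\partial .
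\]

\begin{theorem}\label{t:BVBFV}
The theory $\FF_\cov$ has a BV-BFV structure with space of boundary fields $\F^\partial$ and one-form $\alpha^\partial$.
\end{theorem}

We denote the resulting BFV theory by $\FF^\partial$.

\begin{corollary}\label{c:standard}
There are boundary terms $s$ and $\beta$ such that $(\F_s,S_s+s,\varpi_s+\beta,Q_s)$ has a BV-BFV structure with boundary theory $\FF^\partial$.
\end{corollary}
\begin{proof}
The factor $\mathfrak A$ contributes nothing to $\iota_Q\varpi-\delta S$. So $\FF_\cov\times\mathfrak A$ is a BV-BFV theory with boundary theory $\FF^\partial$. Pull it back by $\psi$.
\end{proof}

In this section and in the appendix, local functions are smooth in the point and in the undifferentiated coframe, and polynomial in all other jets. We filter them by the following \emph{weight}, to which every derivative adds one:
\[
\begin{array}{c|c|c}
&\text{weight }0&\text{weight }1\\\hline
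\text{bulk}&e,\ \xi,\ a^\dag,\ W^\dag,\ c^\dag&a,\ W,\ c,\ e^\dag,\ \xi^\dag\\
\text{boundary}&\se,\ \lambda,\ \zeta,\ \gamma^\dag&P,\ \gamma,\ \lambda^\dag,\ \zeta^\dag
\end{array}
\]

\subsection{The boundary one-form}

Write $\delta S^0=\iota_Q\varpi_\cov+\Theta$, and put $\theta_{\mu\nu}=e_{[\mu}\cdot\delta e_{\nu]}$.

\begin{lemma}\label{l:Theta}
We have $\Theta=\int_\Sigma\Theta_0+\dots+\Theta_4$, where
\begin{align*}
\Theta_0&=-A_i^{IJ}\,\delta E^{ni}_{IJ},&
\Theta_1&=\xi^n\delta\xi^\mu\,\xi_\mu^\dag+\xi^n\delta c\cdot c^\dag,\\
\Theta_2&=\xi^n\delta e_\mu\cdot\tilde e^{\dag\mu}+\delta\xi^\mu e_\mu\cdot\tilde e^{\dag n},&
\Theta_3&=(\xi^n\delta a_L+e^n_J\,\delta c^J{}_L)\,a^{\dag L},\\
\Theta_4&=(L_Q\theta_{ij})\,b^{ij}+\theta_{ij}\,b'^{ij}.
\end{align*}
Here $A=A(e,a,W)$ and $b^{ij}=|e|^{1/2}e^n_Ie^i_Je^j_LW^{\dag IJL}$. The coefficient $b'^{ij}$ is bilinear in the ghosts and $W^\dag$. The difference $\tilde e^\dag-e^\dag$ is a differential operator, with coefficients depending on $e$, applied to $W^\dag$. All terms have weight at most one.
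\end{lemma}
\begin{proof}
In the variation of $L'$, the variation of the $\mathcal H$-component of $A$ drops out by \eqref{e:square} and Lemma~\ref{l:q}. The only remaining derivative of a variation comes from the second term of \eqref{e:Lprime}, and it gives $\Theta_0$.

Vanishing torsion implies $(A_e)_{[\mu\nu\rho]}=e_{[\rho}\cdot\nabla_\mu e_{\nu]}$. Therefore
\[
\delta W_e=\mathsf m^{\mu\nu\rho}\partial_\mu\theta_{\nu\rho}+\mathsf m'\delta e,\qquad
\mathsf m^{\mu\nu\rho}_{IJL}=-|e|^{1/2}e^{[\mu}_Ie^\nu_Je^{\rho]}_L,
\]
where $\mathsf m'$ is a matrix depending on $e$ and $\nabla e$. Applying $L_Q$ gives
\[
\delta(QW_e)=\mathsf m^{\mu\nu\rho}\partial_\mu L_Q\theta_{\nu\rho}+(Q\mathsf m^{\mu\nu\rho})\partial_\mu\theta_{\nu\rho}+\mathsf m'\delta(Qe)+(Q\mathsf m')\delta e .
\]
Pair this with $W^\dag$ and integrate the first two terms by parts once. The boundary term is $\Theta_4$, with $b^{ij}=q(\mathsf m^{nij},W^\dag)$ and $b'^{ij}=q(Q\mathsf m^{nij},W^\dag)$. The bulk remainder is linear in the undifferentiated quantities $\delta e$ and $\delta(Qe)$. Adding its $\delta(Qe)$ part to $\delta(Qe)\cdot e^\dag$ defines $\tilde e^\dag$.

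Since $Qe_\mu=\xi^\nu\nabla_\nu e_\mu+\partial_\mu\xi^\nu e_\nu-ce_\mu$, the term $\delta(Qe)\cdot\tilde e^\dag$ gives $\Theta_2$. In the same way $Qa$ gives $\Theta_3$, and $Q\xi$ and $Qc$ give $\Theta_1$.
\end{proof}

We now introduce adapted variables on $\Sigma$. Let $\bar e=(e_i)$, $h_{ij}=e_i\cdot e_j$ and $\bar e^i=h^{ij}e_j$. Write
\[
e_n=\NN u+\NN^ie_i,
\]
and fix the sign of $u$ by $\NN>0$. Since $e$ preserves the orientation, $u$ is a function of $\bar e$ alone. We have $|e|=\NN\sqrt{|h|}$ and $e^n=\varepsilon u/\NN$. For $v\in\V$ let $v_\parallel=v-\varepsilon(v\cdot u)u$.

Put $u^\mu=e^\mu\cdot u$ and $X_j=u^\mu\nabla_\mu e_j+(\partial_ju^\mu)e_\mu$. Let $Y\in\mathfrak{so}(\V)$ be the unique element with
\begin{equation}\label{e:Y}
Yu=\varepsilon a_\parallel,\qquad e_i\cdot Ye_j=e_{[i}\cdot X_{j]} .
\end{equation}
Define the boundary ghosts by
\begin{equation}\label{e:ghosts}
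\lambda=\NN\xi^n,\qquad\zeta^i=\xi^i+\NN^i\xi^n,\qquad\gamma=c-\lambda Y,
\end{equation}
so that $\xi^\mu e_\mu=\lambda u+\zeta^ie_i$. Define the boundary coframe by
\begin{equation}\label{e:sigma}
\se=(1-\sigma)\,\bar e,\qquad\sigma=\frac{\xi^n\,(u\cdot a^\dag)}{(N-2)\sqrt{|h|}} .
\end{equation}
The function $\sigma$ has degree $0$, and $\sigma\lambda=\sigma^2=0$.

\begin{proposition}\label{p:normal}
There are local functions $P,\lambda^\dag,\zeta^\dag,\gamma^\dag$ of the bulk fields along $\Sigma$ which, together with \eqref{e:ghosts} and \eqref{e:sigma}, define a map $\pi\colon\F_\cov\to\F^\partial$ with
\[
\iota_Q\varpi_\cov=\delta S_\cov+\pi^*\alpha^\partial .
\]
The pullback $\pi^*$ does not increase the weight.
\end{proposition}
\begin{proof}
Write $\bar e=\exp(\varphi)\,\hat e$, where $\hat e$ has a fixed volume density. Let $\mathcal I$ be the space of integrands that are combinations of $\delta\hat e,\delta\lambda,\delta\zeta,\delta\gamma$ and their tangential derivatives, with arbitrary local coefficients. Let $\mathcal J$ be spanned by $\mathcal I$ and the integrands $\lambda f\,\delta\varphi$, with $f$ any local function.

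We use three facts. First, $\delta u$ and $\theta_{ij}$ contain no $\delta\varphi$, so they lie in $\mathcal I$. Second, $\lambda\,\delta e_i\in\mathcal J$. Third, $\lambda^2=0$ gives
\begin{equation}\label{e:nil}
\lambda\,\delta(\lambda f)=\lambda\,\delta\lambda\,f\in\mathcal I\qquad\text{for every local function }f.
\end{equation}
We treat the terms of Lemma~\ref{l:Theta} in turn.
\begin{enumerate}[label=\Alph*.]
\item By \eqref{e:ghosts}, each of $\xi^n$, $\xi^i-\zeta^i$ and $c-\gamma$ is a multiple of $\lambda$. So $\Theta_1\in\mathcal I$ by \eqref{e:nil}.

\item We have $\xi^n\delta e_i\in\mathcal J$, and
\[
\xi^n\delta e_n+\delta\xi^\mu e_\mu=\delta(\xi^\mu e_\mu)-\xi^i\delta e_i
=\delta(\lambda u)+\delta\zeta^ie_i+(\zeta^i-\xi^i)\delta e_i\in\mathcal J .
\]
So $\Theta_2\in\mathcal J$.

\item In the new variables,
\[
Qe_j=(L^\nabla_\zeta\bar e-\gamma\bar e)_j+(\partial_j\lambda)u+\lambda Z_j,\qquad Z_j=X_j-Ye_j,
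\]
and $e_{[i}\cdot Z_{j]}=0$ by \eqref{e:Y}. Insert the three summands into
$L_Q\theta_{ij}=(Qe_{[i})\cdot\delta e_{j]}+e_{[i}\cdot\delta(Qe_{j]})$.
The first gives
\[
L_\zeta\theta_{ij}+e_{[i}\cdot(L^\nabla_{\delta\zeta}\bar e-\delta\gamma\,\bar e)_{j]}\in\mathcal I .
\]
The second gives multiples of $\delta u$, because $u\cdot e_j=0$ and $u\cdot\delta e_j=-\delta u\cdot e_j$. The third gives $2\lambda Z_{[i}\cdot\delta e_{j]}\in\mathcal J$, as one sees by varying $\lambda\,e_{[i}\cdot Z_{j]}=0$. So $\Theta_4\in\mathcal J$.

\item We have $\Theta_3=\NN^{-1}(\lambda\,\delta a-\varepsilon\,\delta c\,u)\cdot a^\dag$. Substituting $c=\gamma+\lambda Y$ and using \eqref{e:Y}, we get, modulo $\mathcal I$,
\[
\Theta_3\equiv\NN^{-1}\lambda\,\delta(a-\varepsilon Yu)\cdot a^\dag\equiv\varepsilon\,\xi^n\,\delta(u\cdot a)\,(u\cdot a^\dag).
\]
Hence $\Theta_3\equiv\sigma\,\delta D_0$ modulo $\mathcal J$, where
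\[
D_0=(N-2)\,\varepsilon\sqrt{|h|}\;u\cdot a .
\]

\item The tensor $E^{ni}_{IJ}=\varepsilon\sqrt{|h|}\,u_{[I}\bar e^i_{J]}$ is a function of $\bar e$, homogeneous of degree $N-2$. So, modulo $\mathcal I$,
\[
\Theta_0\equiv-(N-2)A_\nu^{IJ}E^{n\nu}_{IJ}\,\delta\varphi=(N-2)|e|\,(e^n\cdot a)\,\delta\varphi=D_0\,\delta\varphi .
\]
\end{enumerate}
The essential point is that the same $D_0$ occurs in the last two steps. Summing up, there is a local function $f$ such that, with $D=D_0+\lambda f$ and modulo $\mathcal I$,
\[
\Theta_0+\dots+\Theta_4\equiv D\,\delta\varphi+\sigma\,\delta D_0\equiv D\,\delta\varphi+\sigma\,\delta D=D\,\delta(\varphi-\sigma)+\delta(\sigma D).
\]
The middle step uses \eqref{e:nil}.

Now $\sigma D=\sigma D_0=\varepsilon\xi^n(u\cdot a)(u\cdot a^\dag)$ is the integrand subtracted in Definition~\ref{d:cov}. Moreover $\se=\exp(\varphi-\sigma)\,\hat e$, so $\hat e$ and $\varphi-\sigma$ are pointwise functions of $\se$. After integration by parts on $\Sigma$, the form $\Theta-\delta\int_\Sigma\sigma D$ is therefore a combination of $\delta\se,\delta\lambda,\delta\zeta,\delta\gamma$. We define $P,\lambda^\dag,\zeta^\dag,\gamma^\dag$ to be its coefficients. The statement on weights holds because $\Theta$ and $Y$ have weight at most one and $\sigma$ has weight zero.
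\end{proof}

\subsection{Regularity of the projection}

\begin{lemma}\label{l:chart}
The space of transversal jets of bulk fields along $\Sigma$ has global coordinates $(\pi,y)$, where $y$ ranges over a vector space. Each new coordinate is a local function of the old ones, and conversely.
\end{lemma}
\begin{proof}
Let $\pi_0$ be obtained from $\pi$ by dropping all terms that contain both a ghost and an antifield. We first prove the statement for $\pi_0$. Its coframe is $\bar e$, and its ghosts \eqref{e:ghosts} are an invertible linear function of $(\xi,c)|_\Sigma$. Its momenta are read off from $\Theta$ at vanishing ghosts.

For the ghost momenta we find
\begin{equation}\label{e:gammadag}
\delta\gamma\cdot\gamma_0^\dag=-\varepsilon\NN^{-1}(\delta\gamma\,u)\cdot a^\dag-(e_i\cdot\delta\gamma\,e_j)\,b^{ij},\qquad
(\lambda_0^\dag,\zeta_{0,i}^\dag)=(u\cdot e^{\dag n},\,e_i\cdot e^{\dag n})+\cdots,
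\end{equation}
where the dots are linear in the jets of $a^\dag$ and $W^\dag$. So $\gamma_0^\dag$ can replace $(a^\dag_\parallel,\iota_uW^\dag)$ as a coordinate, and $(\lambda_0^\dag,\zeta_0^\dag)$ can replace $e^{\dag n}$.

The momentum $P_0$ is given by $\Theta_0$. If $\delta e_j=s_j{}^ie_i+t_ju$, then
\[
\delta\sqrt{|h|}=\sqrt{|h|}\,s_j{}^j,\qquad\delta u=-\varepsilon t_j\bar e^j,\qquad\delta\bar e^i=-s_j{}^i\bar e^j+t^iu .
\]
With $B_{ij}=u\cdot A_ie_j$ and $B_j=e_j\cdot A_i\bar e^i$, this gives
\begin{equation}\label{e:P}
\delta e_j\cdot P_0^j=-A^{IJ}_i\delta E^{ni}_{IJ}=\sqrt{|h|}\,\big(\varepsilon s^{ji}(B_{ij}-h_{ij}B_l{}^l)+t^jB_j\big).
\end{equation}
Since $N\neq2$, $P_0$ is an invertible linear function of $(B_{ij},B_j)$.

Use $k=a-\tr A_e$ and $K_\ax=|e|^{-1/2}(W-W_e)$ as bulk fields in place of $a$ and $W$. Let $\II_{ij}=u\cdot(\nabla_i+A_{e,i})e_j$ be the second fundamental form. It is symmetric, and it can replace $\partial_n(e_i\cdot e_j)$ as a coordinate. Then
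\begin{equation}\label{e:B}
\begin{aligned}
B_{ij}&=\II_{ij}+K_\ax(e_i,u,e_j)-\tfrac1{N-1}(k\cdot u)\,h_{ij}-u\cdot\nabla_ie_j,\\
B_j&=-\tfrac{N-2}{N-1}\,k\cdot e_j+e_j\cdot A_{e,i}\bar e^i .
\end{aligned}
\end{equation}
The last term of each line depends only on $\bar e$ and its tangential derivatives. So $P_0$ can replace $(\II,\iota_uK_\ax,k_\parallel)$.

Let $y$ consist of $\log\NN$, $\NN^i$ and all the remaining components of the transversal jets, taken in the frame $(e_i,u)$. Then $(\pi_0,y)$ is a coordinate system, and the change of coordinates respects the weight.

It remains to pass from $\pi_0$ to $\pi$. Let $T$ be the endomorphism of the algebra of local functions that substitutes $(\pi,y)$ for $(\pi_0,y)$. Then $T-1$ raises the degree in the ghosts and does not raise the weight. The only ghost jets of weight zero are the $N$ anticommuting variables $\lambda,\zeta^i$. A function of weight at most $w$ thus has degree at most $N+w$ in the ghosts. Hence $\sum_m(1-T)^m$ is a finite sum on each local function, and it inverts $T$.
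\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BVBFV}]
Suppose that $\bar e$ is homotopic to the pullback of a bulk coframe. Then every jet over $\bar e$ comes from a bulk field: insert the homotopy in a collar and apply Borel's lemma. By Lemma~\ref{l:chart}, $\pi$ is therefore a surjective submersion.

The rest is the standard argument of \cite{CMR14}. By Proposition~\ref{p:normal}, $\pi^*\varpi^\partial=L_Q\varpi_\cov$, and this form is $Q$-invariant because $Q^2=0$. So $\iota_Q\pi^*\varpi^\partial$ is a closed one-form of ghost number one. It equals $\delta\underline S$, where the local boundary functional $\underline S$ is its contraction with the ghost-number vector field.

The form $\delta\underline S$ contains no $\delta y$, so $\underline S=\pi^*S^\partial$ with $S^\partial=\underline S|_{y=0}$. As $\varpi^\partial$ is in Darboux form, $S^\partial$ has a local Hamiltonian vector field $Q^\partial$, and $Q\pi^*=\pi^*Q^\partial$. Since $\pi^*$ is injective, $(Q^\partial)^2=0$.
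\end{proof}

\begin{remark}
Formulas \eqref{e:gammadag} and \eqref{e:B} show why $a$ and $W$ are kept. They supply the boost and the rotation components, respectively, of $\gamma^\dag$ and $P$. Without them $\pi$ would not be a submersion.
\end{remark}

\subsection{Identification of the BFV theory}

For a local functional of degree one on $\F^\partial$, the part without ghost momenta has the form $\int_\Sigma\gamma\cdot G+(\lambda,\zeta)\cdot H$. We call $(G,H)$ its \emph{constraints}.

We recall what we need from \cite{CCS21a}. The classical phase space consists of pairs $(\se,[\omega])$, where the connection is taken modulo the kernel of $\se^{N-3}\wedge$. The first equality in \eqref{e:P} identifies it with the space of pairs $(\se,P)$. One fixes a section $\epsilon_n$ of $\V|_\Sigma$ and restricts to the open set $\F^\partial_{\epsilon_n}\subset\F^\partial$ on which $(\se_i,\epsilon_n)$ is a frame. Each class $[\omega]$ then has a unique representative that satisfies the structural constraint
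\[
\epsilon_n\se^{N-4}d_\omega\se\in\se^{N-3}\,\Omega^1(\Sigma,\V).
\]
It is found by solving linear algebraic equations, so $\omega-\nabla$ has weight one.

The BFV action $S'$ of \cite[Theorem 30, and its extension to $N\ge5$]{CCS21a} is a local solution of the master equation on $\F^\partial_{\epsilon_n}$. Up to constant factors, its constraints are $G'=\se^{N-3}d_\omega\se$ and, modulo multiples of $G'$, the components $H'$ of
\begin{equation}\label{e:Einstein}
\frac1{(N-3)!}\se^{N-3}F_\omega-\frac\Lambda{(N-1)!}\se^{N-1}
\end{equation}
in the frame $(\se_i,\epsilon_n)$. Every term of the explicit formula for $S'$ has weight at most two. We use nothing else about $S'$.

\begin{theorem}\label{t:CCS}
For every $\epsilon_n$ there is a local symplectomorphism of $\F^\partial_{\epsilon_n}$, with local inverse, that takes $S^\partial$ to $S'$. It is the identity when the ghosts and their momenta vanish.
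\end{theorem}

The geometric input is the following lemma. The rest of the proof is homological and is given in Appendix~\ref{a:CCS}.

\begin{lemma}\label{l:constraints}
The constraints $(G,H)$ of $S^\partial$ satisfy $G'=R_1G$ and $H'=R_2H+R_3G$. Here $R_1$ and $R_2$ are invertible matrices depending pointwise on $\se$, and $R_3$ is a differential operator of weight at most one.
\end{lemma}
\begin{proof}
Since $Q$ raises the weight by at most one, $S^\partial$ has weight at most two. Up to signs, $(G,H)$ is the value of $Q(\gamma^\dag,\lambda^\dag,\zeta^\dag)$ at vanishing ghosts and antifields. It is thus obtained from \eqref{e:gammadag} by replacing each antifield by the corresponding Euler--Lagrange expression. We may evaluate at $y=0$.

By \eqref{e:square}, the Euler--Lagrange expressions of $a$ and $W$ are nonzero multiples of $k$ and $K_\ax$. So $G$ is an invertible linear function of $(k_\parallel,\iota_uK_\ax)$.

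The constraint $G'$ does not depend on the representative of $[\omega]$. It is a constant multiple of the covariant divergence of $E^{ni}$, which equals $[K_i,E^{ni}]$ for $K=A-A_e$. Up to a nonzero factor this is
\[
K_iu\wedge\bar e^i+u\wedge K_i\bar e^i=K_\ax(e_i,u,e_j)\,\bar e^i\wedge\bar e^j-\tfrac{N-2}{N-1}\,u\wedge k_\parallel .
\]
This proves the first relation.

If $y=0$ and $G=0$, then all jets of $K$ vanish along $\Sigma$. The bulk connection is then torsion-free there, so its pullback satisfies the structural constraint. The dots in \eqref{e:gammadag} contribute nothing, and the Euler--Lagrange expression of $e_n$ is \eqref{e:Einstein}. Hence $H'=R_2H$ when $G=0$, where $R_2$ comes from the change of frame.

Finally, by \eqref{e:B} we may use $(\se,G,\II)$ in place of $(\se,P)$. The difference $H'-R_2H$ is a polynomial of weight at most two that vanishes with the jets of $G$. So it has the form $R_3G$.
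\end{proof}

\begin{remark}
On a cylinder, and for the coframes allowed in \cite{CC25}, both $\FF_\cov$ and the AKSZ theory are pushforwards of $\FF_s$, and their boundary theories are isomorphic. The bulk theories differ in their auxiliary fields: for $N=4$ we integrate out sixteen components of the connection rather than six.
\end{remark}

\section{Null boundaries and corners}\label{s:nogo}

In this section the signature is Lorentzian and $\Lambda=0$. Corollary~\ref{c:standard} shows that a singular two-form may be cured by a change of variables. A meaningful obstruction must therefore cover all such changes.

\begin{definition}\label{d:model}
A \emph{local model} of PC gravity is a relaxed BV theory $\FF'$ with a local map $j\colon\F_s\to\F'$ that intertwines the cohomological vector fields and satisfies
\[
j^*\varpi'=\varpi_s+L_Q\rho+\beta
\]
for some local two-form $\rho$ and some boundary term $\beta$.
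\end{definition}

This class contains $\FF_s$ and is closed under local equivalences. It is also closed under adding or removing factors $\mathfrak A(\mathcal U)$, whose symplectic form is $-\frac12L_Q\langle\delta\kappa^\dag,\delta\kappa^\dag\rangle$. In particular it contains $\FF_\cov$. If a local model has a BV-BFV structure, then the pullback of its BFV form to $\F_s$ is
\begin{equation}\label{e:Omega}
\Omega=L_Q\varpi_s+L_Q\beta .
\end{equation}

\subsection{Linearization at flat space}

Consider a region where $e$ is the Minkowski coframe, $\omega=\nabla=d$, and all other fields vanish. There $Q$ vanishes, and we denote its linearization by $\ell$. A symmetric tensor $\sg$ defines a tangent vector, with $\delta e=\frac12\sg$ and $\delta\omega$ the linearized torsion-free connection. We allow complex $\sg$ by bilinearity.

If $\sg$ is traceless and divergence-free, then the only component of $\ell\sg$ is along $e^\dag$, and it is a nonzero multiple of $\Box\sg$. If moreover $\Box\sg=0$, we call $\sg$ a \emph{wave}. At a zero of $Q$, every two-form $\nu$ satisfies
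\begin{equation}\label{e:LQ}
(L_Q\nu)(v,w)=\pm\big(\nu(\ell v,w)+(-1)^{|v|}\nu(v,\ell w)\big).
\end{equation}
Take traceless, divergence-free $\sg$ and $\tg$, with $\tg$ of compact support in the region. Green's formula then gives
\begin{equation}\label{e:Green}
(L_Q\varpi_s)(\sg,\tg)=C_0\int_\Sigma\tg\cdot\partial^n\sg-\sg\cdot\partial^n\tg,\qquad C_0\ne0,
\end{equation}
where the index of $\partial^n$ is raised with the flat metric.

Both obstructions exploit the familiar fact that translations are $Q$-exact in a generally covariant theory \cite{BDK90}. We use it as follows. Let $\X$ be a space of fields on a submanifold $Z$, with a local cohomological vector field. Let $\Pi\colon\F_s\to\X$ be a local map intertwining the two vector fields.

Take a constant vector $v$ and a parameter $\tau$ of degree one, and give the flat field the ghost $\xi=\tau v$. This is still a zero of $Q$, now over the ring $\mathbb R[\tau]$. The linearization of $Q$ at this point sends a wave $\sg$ to $\tau\partial_v\sg$. Write $d\Pi=f_0+\tau f_1$ for the differential of $\Pi$ at this point. Write $\ell_\X+\tau R$ for the linearized vector field of $\X$ at its image. This operator squares to zero, and $d\Pi$ is a chain map. So, for every wave $\sg$,
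\begin{equation}\label{e:chain}
R\,\ell_\X=\ell_\X R,\qquad\ell_\X f_0\sg=0,\qquad f_0\partial_v\sg=Rf_0\sg-\ell_\X f_1\sg .
\end{equation}
By locality we can fix $r\ge1$ such that $d\Pi(\sg)$ depends only on the derivatives of $\sg$ of order less than $r$, evaluated on $Z$.

\subsection{Null boundaries}

\begin{theorem}\label{t:null}
Let $\partial M\neq\emptyset$, and allow all coframes, with no condition on the boundary metric. Then no local model of PC gravity has a BV-BFV structure.
\end{theorem}
\begin{proof}
Choose a boundary chart $(x^+,x^-,x^1,\dots,x^{N-2})$ in which $M=\{x^+\le0\}$. Any coframe can be modified near the origin so that, on a smaller neighborhood $U$, it is a constant coframe for the metric $2dx^+dx^-+\sum_l(dx^l)^2$. We work on $U$, where $\Sigma$ is null and $\Box=2\partial_+\partial_-+\Delta$ with $\Delta=\sum_l\partial_l^2$.

Suppose that a BV-BFV structure exists, with boundary space $(\X,\varpi_\X)$. We apply \eqref{e:chain} with $Z=\Sigma$ and $v=\partial_+$.

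Consider the covector-valued tangential operator
\[
\mathsf E=(dx^1+i\,dx^2)\,\partial_--dx^+\,(\partial_1+i\partial_2).
\]
It satisfies $\mathsf E\cdot\mathsf E=0$, $\mathsf E\cdot\partial=0$ and $\mathsf E\cdot\bar{\mathsf E}=2\partial_-^2$. For any functions $\chi$ and $\tilde\chi$, the tensors $\sg=\mathsf E\otimes\mathsf E\,\chi$ and $\tg=\bar{\mathsf E}\otimes\bar{\mathsf E}\,\tilde\chi$ are thus traceless and divergence-free. Moreover $\sg\cdot\tg=4\,\partial_-^2\chi\,\partial_-^2\tilde\chi$. Since $\partial^n=\partial_-$, the expression \eqref{e:Green} is a nonzero multiple of $\int_\Sigma\tilde\chi\,\partial_-^5\chi$.

Let $b\in C_c^\infty(\Sigma\cap U)$, and put
\[
\tilde\chi=\sum_{l=0}^m\frac{(x^+)^l}{l!}\Big(-\frac\Delta2\Big)^l\partial_-^{m-l}b ,
\]
multiplied by a cutoff in $x^+$ equal to one near $\Sigma$. Then $\Box\tilde\chi=O((x^+)^m)$, so $\ell\tg$ vanishes to order $m$ on $\Sigma$. Fix $m$ so large that this implies $f_0\ell\tg=0$ and $\beta(\,\cdot\,,\ell\tg)=0$.

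Next, consider the entire function
\[
\chi_0=\exp(x^1)\sum_{l\ge0}\frac{(x^+)^{r+l}\,(-x^-/2)^l}{(r+l)!\;l!} .
\]
It solves $\Box\chi_0=0$ and vanishes to order $r$ on $\Sigma$. The corresponding wave is therefore killed by $f_0$. Let $\chi=\partial_+^{r+m+5}\chi_0$. Induction on the number of derivatives, using \eqref{e:chain}, shows that $f_0\sg=\ell_\X z$ for some $z$.

We now compute $\Omega(\sg,\tg)$ in two ways. Since $\varpi_\X$ is invariant and $f_0$ is a chain map,
\[
\Omega(\sg,\tg)=\varpi_\X(\ell_\X z,f_0\tg)=\pm\varpi_\X(z,f_0\ell\tg)=0 .
\]
On the other hand, $(L_Q\beta)(\sg,\tg)=0$ by \eqref{e:LQ}. On $\Sigma$ we have $\tilde\chi=\partial_-^mb$ and $\chi=\exp(x^1)(-x^-/2)^{m+5}/(m+5)!$. By \eqref{e:Omega} and \eqref{e:Green}, $\Omega(\sg,\tg)$ is then a nonzero multiple of $\int_\Sigma\exp(x^1)\,b$. As $b$ is arbitrary, this is a contradiction.
\end{proof}

\subsection{Corners}

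Let the face $\Sigma$ now have a boundary $\Gamma$. Equation \eqref{e:Omega} is then required only when one argument vanishes near the other faces. An extension to the corner in the sense of \cite{CMR14} provides, in particular, the following local data: a space $\X$ of fields on $\Gamma$ with a cohomological vector field; an invariant two-form $\varpi_\X$; and an intertwining map from the boundary fields to $\X$, along which $\varpi_\X$ pulls back to $\pm L_{Q^\partial}\varpi^\partial$. Absorbing the sign, we obtain a local intertwining map $\Pi\colon\F_s\to\X$ with
\begin{equation}\label{e:descent}
L_Q\Omega=\Pi^*\varpi_\X .
\end{equation}

\begin{theorem}\label{t:corner}
Let $M$ be a region with corners in the flat space--time $\mathbb R^{1,1}\times T^{N-2}$, with coordinates $(t,x)$ on the first factor. Suppose that $\Sigma=\{t=0,\ -4\le x\le0\}$ is one of its faces. Then no BV-BFV structure along $\Sigma$, for any local model of PC gravity, extends to $\Gamma=\partial\Sigma$.
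\end{theorem}
\begin{proof}
Assume \eqref{e:descent}, and apply \eqref{e:chain} with $Z=\Gamma$ and $v=\partial_x$. Let $\mathsf p\ne0$ be a constant real traceless symmetric tensor on the torus; it exists because $N\ge4$. For $b\in C_c^\infty(-1,1)$ and a real parameter $s$, consider the waves
\[
\mathsf G_s=\frac{(x+s-t)^r}{r!}\,\mathsf p,\qquad\sg_s=\partial_s^{r-1}\mathsf G_s=(x+s-t)\,\mathsf p,\qquad\tg_s=b(x+s-t)\,\mathsf p .
\]
On all three, $\partial_x=\partial_s$. By \eqref{e:chain}, their images under $d\Pi$ are killed by the differential
\[
\mathsf D=\ell_\X+\tau(R-\partial_s).
\]

\emph{Step 1: $d\Pi(\sg_s)$ is exact up to high order in $s$.} Let $z(s)$ be the formal power series that solves $Rz-\partial_sz=f_1\mathsf G_s$ with $z(0)=0$. Then
\[
w=d\Pi(\mathsf G_s)-\mathsf Dz=f_0\mathsf G_s-\ell_\X z
\]
is $\mathsf D$-closed and does not contain $\tau$, so $\partial_sw=Rw$. Also $w(0)=0$, because $\mathsf G_0$ vanishes to order $r$ on the component $x=0$ of $\Gamma$. We may ignore the other component, since for $|s|\le2$ the wave $\tg_s$ vanishes near it. Hence $w=0$.

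Differentiating $r-1$ times and truncating, we find polynomials $z_1(s)$ and $z_2(s)$ with
\begin{equation}\label{e:exact}
d\Pi(\sg_s)=\mathsf Dz_1+s^rz_2 .
\end{equation}

\emph{Step 2: the flux through $\Gamma$.} Let $\Phi(s)=\Omega(\sg_s,\tg_s)$, evaluated at the flat field. For $s=-2$ the wave $\tg_s$ vanishes near $\Sigma$, so $\Phi(-2)=0$. For $s=2$ its support meets $\Sigma$ only in the interior. Multiplying it by a cutoff in $t$ keeps it traceless and divergence-free, so \eqref{e:Omega} and \eqref{e:Green} apply. The term $L_Q\beta$ contributes nothing, by \eqref{e:LQ}. Since $\int(xb'-b)\,dx=-2\int b\,dx$, we get
\[
\int_{-2}^2\Phi'(s)\,ds=C_1\int b ,
\]
where $C_1\ne0$ does not depend on $b$.

\emph{Step 3: comparison.} Evaluate \eqref{e:descent} on $(\sg_s,\tg_s)$ at the point with $\xi=\tau\partial_x$. By \eqref{e:LQ}, the left-hand side is $\pm\tau\Phi'(s)$. Put $\tilde z=d\Pi(\tg_s)$. Since $\varpi_\X$ is invariant and $\mathsf D\tilde z=0$, equation \eqref{e:exact} shows that the right-hand side is
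\[
\pm\tau\,\partial_s\varpi_\X(z_1,\tilde z)+s^r\varpi_\X(z_2,\tilde z).
\]
By locality, $\tilde z=\sum_{l<r}b^{(l)}(s)\,v_l$ for vectors $v_l$ that depend neither on $b$ nor on $s$. The first term therefore integrates to zero over $[-2,2]$. Taking the coefficient of $\tau$, we obtain polynomials $p_l$, independent of $b$, such that
\[
C_1\int b\,ds=\sum_{l<r}\int s^rp_l(s)\,b^{(l)}(s)\,ds\qquad\text{for all }b\in C_c^\infty(-1,1).
\]
Hence $C_1=\sum_{l<r}(-\partial_s)^l(s^rp_l)$ on $(-1,1)$. The right-hand side vanishes at $s=0$, which is a contradiction.
\end{proof}

\begin{remark}
Neither proof uses the nondegeneracy of $\varpi_\X$ or the surjectivity of $\Pi$. Both use that $\X$ has finitely many fields and that the ghost $\xi$ may be transversal to the stratum. They therefore do not apply to descriptions by infinitely many transversal jets, nor to theories restricted to tangential diffeomorphisms.

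A strict corner theory for PC gravity is built in \cite{CFT26} by a different route, from a reduced classical Poisson structure. Theorem~\ref{t:corner} does not affect that construction. It shows that no such theory can be attached to the full bulk theory by a local map satisfying \eqref{e:descent}.
\end{remark}

\appendix
\section{Proof of Theorem \ref{t:CCS}}\label{a:CCS}

We follow the usual uniqueness proof for BFV charges \cite{HT92}, in the local form of \cite{Hen91}. The weight guarantees that it takes finitely many steps.

Let $\mathcal O_w$ be the space of local functions of weight at most $w$ on $\F^\partial_{\epsilon_n}$. The weights of conjugate variables add up to one. So the Hamiltonian vector field of a functional of weight at most one preserves each $\mathcal O_w$. Ghosts and ghost momenta are odd, and only finitely many of their jets have weight at most $w$. The degree of the elements of $\mathcal O_w$ in these variables is therefore bounded.

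\subsection{Matching the constraints}

We start from Lemma~\ref{l:constraints}. The cotangent lift of a pointwise linear change of $\gamma$ and of $(\lambda,\zeta)$ preserves the weight and reduces us to $R_1=R_2=1$.

Next consider the Hamiltonian vector field of $\int_\Sigma(\lambda,\zeta)\cdot R_3\gamma^\dag$. It raises by one the degree in $(\lambda,\zeta)$ minus the degree in $(\lambda^\dag,\zeta^\dag)$. It is thus nilpotent on each $\mathcal O_w$, and its flow is local. The flow preserves the locus where the ghost momenta vanish, and acts there by shifting $\gamma$ by a multiple of $R_3^*(\lambda,\zeta)$. At time $1$ or $-1$ it turns $H$ into $H+R_3G$. We may therefore assume that $S^\partial$ and $S'$ have the same constraints.

\subsection{The Koszul differential}

Let $\mathsf d$ be the derivation that sends the jets of the ghost momenta to the jets of the corresponding constraints and kills all other variables. We claim that every $\mathsf d$-cycle in $\mathcal O_w$ of positive degree in the ghost momenta lies in $\mathsf d\mathcal O_{w-1}$.

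The map $\mathsf d$ is linear over functions of $(x,\se(x))$. By a partition of unity, it suffices to work near one value of $(x,\se(x))$. By a triangular change of generators, we may also use the variables $(\se,G,\II)$ and set the jets of $G$ to zero inside $H$. The Gauss--Codazzi equations then express $H$, up to an invertible matrix, as
\[
\nabla^h_j\Pi^j{}_i,\qquad\mathrm{Scal}(h)+(\text{terms quadratic in }\II)+\text{const},
\]
where $\Pi_{ij}=\II_{ij}-h_{ij}\II_l{}^l$ is an invertible linear function of $\II$.

Choose coordinates in which $h$ is diagonal at the given point. Nearby, these expressions can be solved for $\partial_1\Pi^1{}_i$ and $\partial_1^2h_{22}$, respectively. By induction on the weight and on the number of $\partial_1$'s, their derivatives can replace the corresponding derivatives of $\partial_1\Pi^1{}_i$ and $\partial_1^2h_{22}$ as free generators, without changing the filtration.

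So the jets of all the constraints are part of a system of free generators. The usual Koszul homotopy sends each of them back to its ghost momentum and lowers the weight by one. This proves the claim.

\subsection{The induction}

Suppose that $S'-S^\partial=T+\cdots$, where $T$ has degree $m\ge1$ in the ghost momenta and the dots have higher degree. Then $T$ has degree $m+1$ in the ghosts $\mathsf C=(\lambda,\zeta,\gamma)$. The part of degree $m-1$ of the difference of the two master equations says that $\mathsf dT=0$ as a functional.

Up to sign, $\mathsf d$ commutes with the variational derivative with respect to $\mathsf C$. The local function $\delta T/\delta\mathsf C$ is therefore a cycle, and by the claim it equals $\mathsf dU$ for some $U$. By homogeneity,
\[
T=\frac1{m+1}\int_\Sigma\mathsf C\cdot\frac{\delta T}{\delta\mathsf C}=\mathsf dV,\qquad V=-\frac1{m+1}\int_\Sigma\mathsf C\cdot U .
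\]
The functional $V$ has ghost number zero, weight at most one, and degree $m+1$ in the ghost momenta. Its Hamiltonian vector field raises that degree by at least $m$, so it is nilpotent on each $\mathcal O_w$. Its flow, at time $1$ or $-1$, is a local symplectomorphism that changes $S^\partial$ by $T$ plus terms of higher degree.

The two actions now agree up to degree $m$, and both still have weight at most two. Since the degree is bounded on $\mathcal O_2$, they agree after finitely many steps. Every map used is the identity when the ghosts and their momenta vanish. \qed

\end{document}
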